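# GUE in lozenge tilings by comparison with the frozen tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Gorin–Panova and Novak: near a turning point, the vertical lozenges in a random tiling of a sawtooth domain are asymptotically distributed as GUE eigenvalues. We replace the Laplace transform by a rational generating function whose expectation is explicit. The theorem then follows by taking logarithms of two finite products and applying the method of moments. The same argument gives a necessary and sufficient condition on the boundary for the GUE limit.

## 1. Introduction

### The model and the theorem

A sawtooth domain of rank $N$ is specified by the integer positions $b_1<\dots<b_N$ of its teeth. In a lozenge tiling, the $n$th horizontal line carries $n$ vertical lozenges. In the coordinates of Novak [N], their positions $b^{(n)}_1<\dots<b^{(n)}_n$ are integers satisfying
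$$b^{(n+1)}_j\le b^{(n)}_j<b^{(n+1)}_{j+1},\qquad b^{(N)}=b .$$
This is the standard bijection between tilings and interlacing arrays. We choose the array uniformly at random. The boundary $b$ depends on $N$, and all limits are as $N\to\infty$.

Put $\Delta(x)=\prod_{i<j}(x_j-x_i)=\det[x_j^{i-1}]$. Let $G_k$ be the increasing list of eigenvalues of a standard $k\times k$ GUE matrix. Its density is proportional to $\Delta(x)^2e^{-|x|^2/2}$.

**Theorem 1.** *Suppose that $|b_j|\le MN$ for a constant $M$, and that the empirical measure of the points $b_j/N$ converges weakly to a measure with moments $\psi_1,\psi_2,\dots$. Put*
$$\psi_1^{(N)}=\frac1{N^2}\sum_j b_j,\qquad \sigma=\sqrt{\psi_2-\psi_1^2-\tfrac1{12}} .$$
*Then, for every fixed $k$,*
$$\left(\frac{b^{(k)}_l-(\psi_1^{(N)}-\frac12)N}{\sqrt N}\right)_{l=1}^k\ \Longrightarrow\ \sigma G_k .$$

This is the main theorem of [N], under the same hypotheses. The normalization printed in the arXiv version of [N] needs two corrections, which we have made.

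* **Scale.** To obtain $G_k$ one must have $\sigma>0$ and divide by $\sigma$, not by $\sigma^2$. For $b_j=2j$ we have $\sigma=1/2$, and the printed vector tends to $2G_k$.
* **Centre.** The printed statement centres with $\psi_1$. By Theorem 1, this is valid exactly when $\sqrt N(\psi_1^{(N)}-\psi_1)\to0$. Weak convergence does not imply this, as $b_j=2j+\lfloor N^{3/4}\rfloor$ shows.

### Earlier proofs

The GUE limit at a turning point was found by Okounkov and Reshetikhin [OR] and, for hexagons, by Johansson and Nordenstam [JN]. There are two established routes to general sawtooth domains.

Gorin and Panova [GP, Theorem 5.1] assume a piecewise differentiable limit profile and a rate of convergence. They write a one-variable normalized Schur function as a contour integral and apply steepest descent. They then pass to $k$ variables through a determinant of differential operators.

Novak [N] uses the character formula and branching rule for $GL(N)$ to reduce the problem to the Harish-Chandra/Itzykson–Zuber integral over $U(N)$. He then applies the expansion of that integral in monotone Hurwitz numbers, and convergence results for the expansion, from [GGN].

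A textbook account is [G, Lecture 20]. Mkrtchyan and Petrov [MP] treat $q$-weighted tilings. Aggarwal and Gorin [AG] treat general domains, using the sawtooth case as an input.

### What is new

In both routes, the main work is the asymptotic analysis of a special function of growing rank $N$. Our proof has no such step. It consists of:

1. an exact identity, obtained by telescoping a determinant and comparing with a domain that has only one tiling;
2. the Taylor expansion of the logarithms of two finite products;
3. one Gaussian integral and the method of moments.

It uses no representation theory, matrix integrals, contour integrals or Hurwitz numbers. Limits of series are taken one coefficient at a time, so no tail estimates are needed. The only limit theorem we quote is the method of moments: if all joint moments of a sequence of random vectors converge to those of a vector with Gaussian tails, then the vectors converge in law.

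The identity in step 1 is a form of the Cauchy-type identity of Borodin and Olshanski [BO, (1.3) and Section 5]. They derived it from the theory of symmetric functions in order to describe the boundary of the Gelfand–Tsetlin graph; see also Petrov [P]. We prove it from scratch. Our contributions are this short derivation, the observation that the identity yields the GUE limit coefficient by coefficient, and the sharp criterion of Theorem 2.

Sections 2 and 3 contain the whole proof of Theorem 1.

## 2. An exact identity

Let $\bar b=\frac1N\sum_j b_j$, and use the centred coordinates
$$x^{(n)}_j=b^{(n)}_j-\bar b+\frac{N-n}2,\qquad a_j=b_j-\bar b .$$
A *row* is a strictly increasing real vector whose entries differ by integers. For rows $y$ and $x$ of lengths $n$ and $n+1$, write $y\prec x$ if
$$y_j\in\{x_j+\tfrac12,\ x_j+\tfrac32,\ \dots,\ x_{j+1}-\tfrac12\}\qquad(1\le j\le n).$$
The random tiling is then a uniformly random *pattern* $x^{(1)}\prec\dots\prec x^{(N)}=a$.

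Let $\rho^{(n)}=(-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2)$ and $\rho=\rho^{(N)}$. There is exactly one pattern with top row $\rho$, namely the *frozen* pattern $x^{(n)}=\rho^{(n)}$.

Fix $k\le N$, put $m=N-k$, and define
$$K(t,u)=\prod_{r\in\rho^{(m+1)}}\frac{1-tr}{1-t(r+u)},\qquad H(t)=\prod_{j=1}^N\frac{1-t\rho_j}{1-ta_j}.$$

**Lemma 1.** *As power series in $t_1,\dots,t_k$,*
$$\mathbb E\,\frac{\det[K(t_i,x^{(k)}_j)]_{i,j=1}^k}{\Delta(x^{(k)})}=\frac{\det[K(t_i,\rho^{(k)}_j)]_{i,j=1}^k}{\Delta(\rho^{(k)})}\,\prod_{i=1}^kH(t_i).$$

*Proof.* Write $[f_1,\dots,f_n](x)=\det[f_i(x_j)]$ and $\delta f(u)=f(u+\frac12)-f(u-\frac12)$. For a row $x$ of length $n+1$,
$$[1,f_1,\dots,f_n](x)=\det[f_i(x_{j+1})-f_i(x_j)]=\sum_{y\prec x}[\delta f_1,\dots,\delta f_n](y).\tag{1}$$
The first equality comes from subtracting adjacent columns. For the second, write each entry as the telescoping sum $\sum_{y_j}\delta f_i(y_j)$ and use linearity in the columns.

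Since $\delta$ lowers the degree of a polynomial by exactly one, we can choose polynomials $p_n$ of degree $n$ with $p_0=1$ and $\delta p_n=p_{n-1}$. By (1) and induction, the number of patterns with a given top row $x$ of length $n$ is
$$[p_0,\dots,p_{n-1}](x)=c_n\Delta(x),$$
where $c_n\neq0$ depends only on $n$. So each chain $x^{(k)}\prec\dots\prec x^{(N)}=a$ has probability $c_k\Delta(x^{(k)})/(c_N\Delta(a))$. Summing over these chains by $m$ applications of (1) gives
$$\mathbb E\,\frac{[\delta^mf_1,\dots,\delta^mf_k](x^{(k)})}{\Delta(x^{(k)})}=\frac{c_k}{c_N}\cdot\frac{[p_0,\dots,p_{m-1},f_1,\dots,f_k](a)}{\Delta(a)}.\tag{2}$$

Take $f_i(u)=1/(z_i-u)$, where $z_i=1/t_i$ is not real. By induction on $m$,
$$\delta^mf_i(u)=\frac{m!}{\prod_{r\in\rho^{(m+1)}}(z_i-u-r)},\qquad\text{so}\qquad K(t_i,u)=\frac{\delta^mf_i(u)}{\delta^mf_i(0)}.$$

In the $N\times N$ determinant on the right of (2), multiply column $j$ by $\prod_i(1-t_ia_j)$. Each row now lists the values at $a_1,\dots,a_N$ of a polynomial of degree less than $N$ whose coefficients do not depend on $a$. The new determinant is therefore $\Delta(a)$ times the determinant of these coefficients. Hence
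$$\prod_{i=1}^k\prod_{j=1}^N(1-t_ia_j)\ \cdot\ \mathbb E\,\frac{\det[K(t_i,x^{(k)}_j)]}{\Delta(x^{(k)})}$$
*does not depend on the top row $a$.*

Equate this with its value at $a=\rho$, where $x^{(k)}=\rho^{(k)}$ is deterministic. This gives the stated identity between rational functions of $t_1,\dots,t_k$. Both sides are regular at the origin, so their Taylor series agree. ∎

## 3. The limit

Limits and expectations of power series are taken coefficientwise. Some coefficients will be polynomials in other variables, of degree bounded independently of $N$. These also converge coefficientwise.

Let $s=s_N\to\infty$ be a scale; for Theorem 1 it will be $\sqrt N$. Put
$$K_N(t,u)=K\Big(\frac t{Ns},\,su\Big),\qquad H_N(t)=H\Big(\frac t{Ns}\Big),\qquad D_n=\sum_{j=1}^N(a_j^n-\rho_j^n).$$
Taking logarithms,
$$\log K_N(t,u)=\sum_{n\ge1}\frac{t^n}n\sum_{r\in\rho^{(m+1)}}\frac{(u+r/s)^n-(r/s)^n}{N^n},\qquad \log H_N(t)=\sum_{n\ge1}\frac{t^n}n\,\frac{D_n}{(Ns)^n}.\tag{3}$$

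For $n=1$, the sum over $r$ equals $(m+1)u/N$, which tends to $u$. For $n\ge2$, it involves only the powers $u^l$ with $1\le l\le n$. Since it has at most $N$ terms and $|r|\le N$, the coefficient of $u^l$ is $O(N^{1-l}s^{l-n})$, which tends to $0$. Thus
$$K_N(t,u)\to e^{tu},\tag{4}$$
and the coefficient of $t^n$ in $K_N$ has degree at most $n$ in $u$.

**Lemma 2.** *Let $\sigma\ge0$. If $s\to\infty$ and $H_N(t)\to e^{\sigma^2t^2/2}$, then $x^{(k)}/s\Rightarrow\sigma G_k$ for every fixed $k$.*

*Proof.* For $\mathbf t=(t_1,\dots,t_k)$ and $x=(x_1,\dots,x_k)$, define
$$\Phi_N(\mathbf t,x)=\frac{\det[K_N(t_i,x_j)]}{\Delta(x)}=\sum_\alpha S_{N,\alpha}(x)\,\mathbf t^\alpha,\qquad \Phi(\mathbf t,x)=\frac{\det[e^{t_ix_j}]}{\Delta(x)}=\sum_\alpha S_\alpha(x)\,\mathbf t^\alpha .$$
Here $\alpha\in\mathbb Z_{\ge0}^k$, and we write $|\alpha|=\sum_i\alpha_i$. Antisymmetric polynomials are divisible by $\Delta$. So $S_{N,\alpha}$ and $S_\alpha$ are symmetric polynomials of degree at most $|\alpha|-\binom k2$, and $S_{N,\alpha}\to S_\alpha$ by (4).

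*The tiling.* Since $\rho^{(k)}/s\to0$, Lemma 1 gives
$$\mathbb E\,\Phi_N(\mathbf t,x^{(k)}/s)=\Phi_N(\mathbf t,\rho^{(k)}/s)\prod_iH_N(t_i)\ \longrightarrow\ \Phi(\mathbf t,0)\,e^{\sigma^2|\mathbf t|^2/2}.\tag{5}$$

*The GUE.* We claim that
$$\mathbb E\,\Phi(\mathbf t,\sigma G_k)=\Phi(\mathbf t,0)\,e^{\sigma^2|\mathbf t|^2/2}.\tag{6}$$
This is trivial for $\sigma=0$. For $\sigma>0$, let $Z$ be a standard Gaussian vector in $\mathbb R^k$. Insert the density of $G_k$, expand the determinant, and complete the square. With constants $c,c'$ independent of $\mathbf t$,
$$\mathbb E\,\Phi(\mathbf t,\sigma G_k)=c\,\mathbb E\big[e^{\sigma\mathbf t\cdot Z}\Delta(Z)\big]=c\,e^{\sigma^2|\mathbf t|^2/2}\,\mathbb E\,\Delta(Z+\sigma\mathbf t)=c'\Delta(\mathbf t)\,e^{\sigma^2|\mathbf t|^2/2}.$$
The last step holds because $\mathbb E\,\Delta(Z+\sigma\mathbf t)$ is an antisymmetric polynomial in $\mathbf t$ of degree at most $\binom k2$.

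The polynomial $S_\alpha(x)=\det[x_j^{\alpha_i}/\alpha_i!]/\Delta(x)$ is homogeneous of degree $|\alpha|-\binom k2$. So, for every $x$, the part of $\Phi(\mathbf t,x)$ of degree $\binom k2$ in $\mathbf t$ is $\Phi(\mathbf t,0)$. Comparing terms of this degree gives $c'\Delta(\mathbf t)=\Phi(\mathbf t,0)$, which proves (6).

*Moments.* Together, (5) and (6) say that
$$\mathbb E\,S_{N,\alpha}(x^{(k)}/s)\to\mathbb E\,S_\alpha(\sigma G_k)\qquad\text{for every }\alpha .$$
Let $V_d$ be the space of symmetric polynomials of degree at most $d$. The $S_\alpha$ with $\alpha_1<\dots<\alpha_k$ and $|\alpha|\le d+\binom k2$ form a basis of $V_d$, because the antisymmetrized monomials $\det[x_j^{\alpha_i}]$ form a basis of the antisymmetric polynomials.

The corresponding $S_{N,\alpha}$ lie in $V_d$ and converge to this basis, so they form a basis for large $N$. Thus any $f=\sum\gamma_\alpha S_\alpha\in V_d$ can be written as $\sum\gamma_{N,\alpha}S_{N,\alpha}$ with $\gamma_{N,\alpha}\to\gamma_\alpha$. It follows that
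$$\mathbb E f(x^{(k)}/s)\to\mathbb E f(\sigma G_k)\qquad\text{for every symmetric polynomial }f.$$

Now list the coordinates of $x^{(k)}/s$ and of $\sigma G_k$ in uniformly random order. All joint moments converge, and the limit has Gaussian tails. So the shuffled vectors converge in law. Sorting is continuous, and the lemma follows. ∎

**Proof of Theorem 1.** Take $s=\sqrt N$. We have $D_1=0$. Since $\sum_j\rho_j^2=(N^3-N)/12$, weak convergence on $[-M,M]$ gives
$$D_2/N^3\to\psi_2-\psi_1^2-\tfrac1{12}.$$
This limit is nonnegative, so $\sigma$ is well defined, because
$$D_2=\frac1N\sum_{i<j}\big((b_j-b_i)^2-(j-i)^2\big)\ge0.\tag{7}$$
For $n\ge3$, the bound $|a_j|\le2MN$ gives $D_n=O(N^{n+1})=o(N^{3n/2})$.

By (3), $H_N(t)\to e^{\sigma^2t^2/2}$. Lemma 2 now gives $x^{(k)}/\sqrt N\Rightarrow\sigma G_k$. The vector in Theorem 1 differs from $x^{(k)}/\sqrt N$ by $k/(2\sqrt N)$ in each coordinate. ∎

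## 4. The exact range of the GUE limit

Lemma 2 needs neither a limiting measure nor the bound $|b_j|\le MN$. We use it to decide exactly which boundaries give the GUE limit. I have not found this criterion for tilings in the literature. For the continuous analogue, corners of random Hermitian matrices with a fixed spectrum, the possible limits were classified by Olshanski and Vershik [OV].

Consider any sequence of boundaries with $N\ge2$, none consisting of $N$ consecutive integers. Put
$$D=D_2=\sum_j(b_j-\bar b)^2-\frac{N^3-N}{12},\qquad R=\max_j|b_j-\bar b|,\qquad s=\frac{\sqrt D}N .$$
By (7), $D>0$. For $k=1$, Lemma 1 reads $\mathbb E\,K(t,x^{(1)})=H(t)$. Its coefficients of $t$ and $t^2$ give
$$\mathbb E\,x^{(1)}=0,\qquad \operatorname{Var}x^{(1)}=\frac D{N(N+1)}.$$
So $s$ is asymptotic to the standard deviation of the position of the lowest vertical lozenge.

**Theorem 2.** *The following are equivalent.*

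* (i) $R^2/D\to0$.
* (ii) $x^{(k)}/s\Rightarrow G_k$ *for every fixed $k$.*
* (iii) $x^{(1)}/s$ *converges in law to a standard Gaussian.*

*Proof.* Since $R\ge(N-1)/2$, all the $a_j$ and $\rho_j$ lie in $[-R,R]$. If $f$ is convex and differentiable on this interval, then
$$\sum_j\big(f(a_j)-f(\rho_j)\big)\ge\sum_jf'(\rho_j)(a_j-\rho_j)\ge0 .$$
The second inequality is Chebyshev's sum inequality: both $f'(\rho_j)$ and $a_j-\rho_j$ are nondecreasing in $j$, and the latter sequence has sum zero.

Apply this to $f(u)=\binom n2R^{n-2}u^2\pm u^n$ for $n\ge2$, and to $f(u)=u^n-(|u|-N/2)_+^n$ for $n=2,4$. We obtain
$$|D_n|\le\binom n2R^{n-2}D\quad(n\ge2),\qquad\qquad R\le\frac N2+D_n^{1/n}\quad(n=2,4).\tag{8}$$

*(i) implies (ii).* Since $R\ge N/4$, we have $s\ge\sqrt D/(4R)\to\infty$. By (8), $D_n/D^{n/2}\to0$ for $n\ge3$. As $Ns=\sqrt D$, formula (3) gives $H_N(t)\to e^{t^2/2}$, and Lemma 2 applies.

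*(ii) implies (iii).* Take $k=1$.

*(iii) implies (i).* The variable $x^{(1)}$ takes values in a translate of $\mathbb Z$. If $s$ were bounded along a subsequence, $x^{(1)}/s$ would have boundedly many possible values in $[-1,1]$. One of them would have probability bounded away from zero, which is incompatible with a Gaussian limit. So $s\to\infty$, and (4) holds.

The second bound in (8), with $n=2$, gives $R/\sqrt D\le1+1/(2s)$. The first bound then shows that each coefficient of
$$H_N(t)=\mathbb E\,K_N(t,x^{(1)}/s)$$
is bounded in $N$. By the change of basis in the proof of Lemma 2, each moment of $x^{(1)}/s$ is bounded. By (iii) and uniform integrability, these moments converge to the Gaussian moments.

Now (4) gives $H_N(t)\to e^{t^2/2}$, so $D_4/D^2\to0$ by (3). Finally, the second bound in (8), with $n=4$, gives
$$\frac R{\sqrt D}\le\frac1{2s}+\Big(\frac{D_4}{D^2}\Big)^{1/4}\to0 .\qquad∎$$

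**Example.** A hexagon with sides $A,B,C$ corresponds to two blocks of $A$ and $B$ consecutive teeth, separated by $C$ empty sites. Here $R$ is of order $A+B+C$, and (7) gives
$$D=\frac{ABC(A+B+C)}{A+B}.$$
So the GUE limit (ii) holds if and only if
$$\frac{(A+B)(A+B+C)}{ABC}\to0 .$$
For $A=B=C$ we recover the known value $s^2=3A/8$; see [AG, Section 1]. The criterion also covers $A=B\to\infty$ with $C\to\infty$ arbitrarily slowly. When $C=o(A)$, Theorem 1 gives only the degenerate limit with $\sigma=0$.
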